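\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cyc}{\underset{XYZ}{\mathfrak{S}}\,}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the structure of Lorentzian connections with parallel skew torsion]{On the structure theorem for Lorentzian connections with parallel skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

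\begin{abstract}
This paper gives a short proof of the theorem of Ernst and Galaev on the holonomy algebra, torsion and curvature of a Lorentzian metric connection with parallel skew-symmetric torsion. The form of the torsion and the splitting of the orthogonal part of the holonomy algebra each follow from the vanishing of a sum of squares. No classification of Lorentzian holonomy algebras or of weakly irreducible subalgebras is used. In particular, Leistner's theorem on weak Berger algebras, which the original proof quotes, is proved here in a page without a case analysis.

\vskip0.3cm
{\bf Keywords}: Lorentzian manifold; parallel skew-symmetric torsion; holonomy; weak Berger algebra; naturally reductive homogeneous space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Naturally reductive spaces, Sasakian manifolds and nearly K\"ahler manifolds all carry a metric connection whose torsion is a parallel 3-form. In Riemannian signature the theory of such connections was developed in \cite{CS04} for irreducible holonomy and in \cite{CMS21,MS} for reducible holonomy. Connections with skew torsion also occur in string theory and supergravity \cite{FI02}, which is one reason to study them in Lorentzian signature.

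Ernst and Galaev \cite{EG} reduced the Lorentzian theory to the Riemannian one. The tangent space is an orthogonal sum $L\oplus E$ of holonomy modules, with $L$ Lorentzian and weakly irreducible and $E$ Euclidean. Their main structure result, \cite[Theorem 3]{EG}, describes holonomy, torsion and curvature for $\dim L\geq4$. It was applied to naturally reductive spaces in \cite{EG} and to twistor-free torsion in \cite{EG2}. Greenwood and Leistner \cite{GL} later studied parallel torsion of arbitrary algebraic type in the case $E=0$. For $E\neq0$ we know of no proof other than the original one.

That proof starts from the four types of weakly irreducible algebras \cite{BBI} and solves the invariance equations for the torsion component by component, beginning with a special case. Its central step shows that the projection of the holonomy algebra to $\so(k)\oplus\so(E)$, $k=\dim L-2$, is the direct sum of its projections to the two summands. This step uses Leistner's classification \cite{L07}, the de~Rham decomposition, a property of the list of Riemannian holonomy algebras, and a separate computation for $\so(2)$.

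The proof given here has no case distinctions. In Section \ref{SecT} we read off the form of the torsion $T$ from the single bilinear form $\langle T(X),T(Y)\rangle$. Up to a multiple of the metric this is the energy-momentum tensor of $T$, and recognizing a form by that tensor is an idea of Rainich theory, see \cite{BS}. In Section \ref{SecP} we prove Leistner's theorem directly. It is needed only for the assertion that one of the algebras is a Riemannian holonomy algebra, and a reader who prefers to quote it, as is done in \cite{EG}, may skip that section. Section \ref{SecMain} contains the theorem and its proof; the central step becomes the identity \eqref{key}. The use of Berger algebras with torsion and the evaluation of the Bianchi identity on a Witt basis follow \cite{EG} and \cite{G05}. Sections \ref{SecLow} and \ref{SecHom} are not needed for the main theorem. They add the case $\dim L\leq3$ and the reduction of naturally reductive spaces to Riemannian ones, both also due to \cite{EG}.

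\section{Preliminaries}\label{SecPrel}

Let $(F,g)$ be a pseudo-Euclidean space. We identify multivectors with forms, and $\wedge^2F$ with $\so(F)$ by $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. Vectors are inserted into forms starting from the first argument. Thus $\theta(X,Y)=g(\theta X,Y)$ for a 2-form, while for a 3-form $T(X)\in\so(F)$ and $T(X,Y)=T(X)Y$. The scalar product of multivectors is
$$\langle X_1\wedge\dots\wedge X_r,Y_1\wedge\dots\wedge Y_r\rangle=\det\big(g(X_i,Y_j)\big).$$

For a subalgebra $\g\subset\so(F)$ and $T\in\wedge^3F$, let $\R^T(\g)$ be the set of linear maps $R:\wedge^2F\to\g$ such that $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ satisfies
\begin{equation}\label{Bianchi}
\cyc R(X,Y,Z,W)=\cyc g\big(T(X,Y),T(Z,W)\big),
\end{equation}
where $\mathfrak S$ is the cyclic sum. Let $\cL^T(\g)$ be the span of the values of these maps. If $\cL^T(\g)=\g$, then $\g$ is a \emph{Berger algebra with torsion} $T$. We omit $T$ when it is zero. If $\g\cdot T=0$, then $\exp\g$ preserves $\R^T(\g)$. In that case $\cL^T(\g)$ is an ideal of $\g$, and it is itself a Berger algebra with torsion $T$.

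A 4-tensor which is skew in each of its two pairs of arguments, and whose cyclic sum over three arguments vanishes, has all the symmetries of a Riemannian curvature tensor \cite[Ch.~V, \S1]{KN}. Applied to $R(X,Y,Z,W)-g(T(X,Y),T(Z,W))$, this gives
\begin{equation}\label{pair}
R(X,Y,Z,W)=R(Z,W,X,Y)
\end{equation}
for $R\in\R^T(\g)$. Consequently,
\begin{equation}\label{vanish}
R(X,Y)=0\quad\text{whenever}\quad g(\g X,Y)=0.
\end{equation}

Let now $(M,g)$ be a Lorentzian manifold, $\nabla$ a metric connection with parallel skew-symmetric torsion $T$, and $\g$ its holonomy algebra at a point $x$. We use only two properties of $\g$: \emph{it annihilates $T=T_x$, and it is a Berger algebra with torsion $T$.} The first holds because $\nabla T=0$. For the second, note that \eqref{Bianchi} is the first Bianchi identity of $\nabla$. Parallel transport preserves $g$ and $T$, so the curvature tensors transported to $x$ from all points belong to $\R^T(\g)$. Their values span $\g$ by the Ambrose--Singer theorem \cite{KN}.

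Throughout we fix a $\g$-invariant orthogonal decomposition
$$T_xM=L\oplus E$$
with $E$ Euclidean, possibly zero, and $L$ \emph{weakly irreducible}, that is, without non-zero proper non-degenerate invariant subspaces. We put $\fb=\pr_{\so(E)}\g$. If $\dim L=k+2\geq2$, a \emph{Witt basis} $p,e_1,\dots,e_k,q$ of $L$ consists of isotropic vectors $p,q$ with $g(p,q)=1$ and an orthonormal basis of their orthogonal complement $\Real^k$ in $L$. We write $\Real^n=\Real^k\oplus E$.

Apart from textbook facts on Casimir operators, we quote one classical Riemannian result \cite{Berger,Besse,Bryant}:
\begin{itemize}
\item[(B)] \emph{Every Berger subalgebra of $\so(m)$ with zero torsion is the holonomy algebra of the Levi-Civita connection of a Riemannian manifold.}
\end{itemize}
It serves only to pass from the first of these terms to the second in Theorem \ref{Main}(a). Nothing else is deduced from it.

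\section{The isotropic vector $p$ and the torsion}\label{SecT}

In this section $\dim L=k+2\geq3$. The following lemma is standard linear algebra.

\begin{lem}\label{LemQ}
For each $\g$-invariant symmetric bilinear form $Q$ on $L$ there are $c\in\Real$ and a non-zero isotropic vector $p\in L$ such that $Q-cg$ vanishes on $\Real p\times L$ and on $p^\bot\times p^\bot$.
\end{lem}

\begin{proof}
Write $Q=g(S\,\cdot,\cdot)$. The self-adjoint operator $S$ has a real eigenvalue $c$. Indeed, it preserves a line or a plane $\Pi$. In the second case either $\Pi\cap\Pi^\bot$ is an invariant line, or one of $\Pi$, $\Pi^\bot$ is a non-zero invariant Euclidean space.

Put $N=S-c$. For large $m$ the decomposition $L=\ker N^m\oplus\im N^m$ is orthogonal and $\g$-invariant, so $N$ is nilpotent. The $\g$-invariant space $\ker N\neq0$ is either $L$ or degenerate, so it contains an isotropic vector $p\neq0$. On the Euclidean space $p^\bot/\Real p$ the operator induced by $N$ is self-adjoint and nilpotent, hence zero.
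\end{proof}

\begin{prop}\label{PropT}
There is a non-zero isotropic vector $p\in L$ such that, for each Witt basis beginning with $p$,
$$T=p\wedge q\wedge u+p\wedge\zeta+\omega_E,\qquad u\in\Real^k,\quad\zeta\in\wedge^2\Real^n,\quad\omega_E\in\wedge^3E.$$
If $k\geq2$, then $u=0$. If $\zeta\neq0$, then $\g p=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{LemQ} to $Q(X,Y)=\langle T(X),T(Y)\rangle$, $X,Y\in L$, and write
$$T=p\wedge q\wedge u+p\wedge\zeta+q\wedge\eta+\omega$$
with multivectors $u,\zeta,\eta,\omega$ of the Euclidean space $\Real^n$. Since $T(p)=\eta-p\wedge u$, we have $|\eta|^2=Q(p,p)=0$. Thus, for $X\in\Real^k$,
$$T(p)=-p\wedge u,\qquad T(q)=q\wedge u+\zeta,\qquad T(X)=g(u,X)\,p\wedge q-p\wedge\zeta X+\omega(X).$$
It follows that $c=Q(p,q)=-|u|^2$ and
$$0=Q(X,X)-c|X|^2=|\omega(X)|^2-g(u,X)^2+|u|^2|X|^2=|\omega(X)|^2+|u\wedge X|^2.$$
Hence $\omega\in\wedge^3E$, and $u$ is a multiple of every non-zero $X\in\Real^k$. For $k\geq2$ this forces $u=0$. Finally, $Q(q,X)=-g(u,\zeta X)=0$ and $Q(q,q)=|\zeta|^2$, so
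$$Q-cg=|\zeta|^2\,p\otimes p.$$
This tensor is $\g$-invariant, which gives the last assertion.
\end{proof}

\section{Weak curvature tensors}\label{SecP}

For a subalgebra $\h\subset\so(k)$, let $\cP(\h)$ be the space of linear maps $P:\Real^k\to\h$ with
\begin{equation}\label{weak}
\cyc g(P(X)Y,Z)=0.
\end{equation}
By the symmetries recalled in Section \ref{SecPrel}, a map $R:\wedge^2\Real^k\to\h$ belongs to $\R(\h)$ if and only if $R(X,\cdot)\in\cP(\h)$ for all $X$.

Leistner \cite{L07} proved by classification that an algebra spanned by the values of the elements of $\cP(\h)$ is a Berger algebra. He asked for a direct argument in \cite{L03}, and the semisimple non-simple case was simplified in \cite{G13}. The contraction $\rho$ used below appears in Galaev's computation of the spaces $\cP(\h)$ \cite{G10}, and the description of curvature spaces by highest weights goes back to Alekseevsky \cite{Al}. The identity \eqref{W} allows us to treat all $\h$ at once.

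\begin{prop}\label{PropP}
Every $P\in\cP(\h)$ takes values in $\cL(\h)$.
\end{prop}

\begin{proof}
Let $(\xi_a)$ be an orthonormal basis of $\h\subset\wedge^2\Real^k$. We identify $P=\sum v_a\otimes\xi_a\in\Real^k\otimes\h$ with the map $X\mapsto\sum g(v_a,X)\xi_a$, and put
$$\partial P=\sum_a v_a\wedge\xi_a,\qquad\rho P=\sum_a\xi_av_a,\qquad\Omega=-\sum_a\xi_a\otimes\ad\xi_a.$$
Then $\cP(\h)=\ker\partial$, and $\Omega$ is symmetric. The structure constants of $\h$ are totally skew, so
\begin{equation}\label{Omega}
\Omega P=\sum_{a,b}[\xi_a,\xi_b]v_b\otimes\xi_a.
\end{equation}
From $\langle v\wedge\xi,w\wedge\eta\rangle=g(v,w)\langle\xi,\eta\rangle-g(\xi w,\eta v)$ we obtain
$$|\partial P|^2+|\rho P|^2=|P|^2+\sum_{a,b}g(\xi_b\xi_av_b,v_a)-\sum_{a,b}g(\xi_a\xi_bv_b,v_a),$$
that is,
\begin{equation}\label{W}
\partial^*\partial+\rho^*\rho=1-\Omega.
\end{equation}
In particular, the eigenvalues of $\Omega$ are at most $1$, and $\ker(1-\Omega)\subset\ker\partial$.

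\emph{We first show that $\ker(1-\Omega)\subset\Real^k\otimes\cL(\h)$.} Let $\h_1$ be the ideal orthogonal to $\cL(\h)$. The operator $\Omega$ preserves both $\Real^k\otimes\cL(\h)$ and $\Real^k\otimes\h_1$. Suppose that it has the eigenvalue $1$ on the second space. Then $1$ is its largest eigenvalue on some product $U_1\otimes U_2$ of irreducible submodules $U_1\subset\mathbb C^k$ and $U_2\subset\h_1\otimes\mathbb C$. On this product $2\Omega$ differs by a constant from the Casimir operator of the tensor product representation. The latter acts on a component of highest weight $\nu$ by $|\nu+\delta|^2-|\delta|^2$, where $\delta$ is half the sum of the positive roots. This number is largest when $\nu$ is the sum of the highest weights of $U_1$ and $U_2$.

Hence $\Omega$ fixes the product $w\otimes\xi$ of the highest weight vectors, and $w\wedge\xi=\partial(w\otimes\xi)=0$. Thus $\xi$ is decomposable and $\xi\wedge\xi=0$, which is the Bianchi identity for the non-zero tensor $(X,Y)\mapsto\xi(X,Y)\xi$. Its real and imaginary parts belong to $\R(\h)$ and take values in $\h_1$. This contradicts the definition of $\h_1$.

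\emph{We now reduce the general case to this one.} The operator $D=1-\frac12\sum_b(\ad\xi_b)^2$ on $\h$ is symmetric, positive definite and commutes with $\ad\h$. We have $\rho^*v=-\sum_a\xi_av\otimes\xi_a$, and the skew-symmetry of the structure constants gives
$$\sum_b[\xi_a,\xi_b]\xi_b=\tfrac12\sum_b[[\xi_a,\xi_b],\xi_b]=(1-D)\xi_a.$$
By \eqref{Omega}, $(1-\Omega)\rho^*v=(1\otimes D)\rho^*v$. Therefore the $\h$-invariant tensor $S(X,Y)=D^{-1}\pr_\h(Y\wedge X)$, for which $S(v,\cdot)=(1\otimes D^{-1})\rho^*v$, satisfies
$$(1-\Omega)S(v,\cdot)=\rho^*v.$$

Let $P\in\cP(\h)$ and $v=\rho P$. By \eqref{W}, $P-S(v,\cdot)\in\ker(1-\Omega)$. So this difference takes values in $\cL(\h)$ and belongs to $\cP(\h)$. In particular, $v$ lies in the $\h$-invariant subspace
$$J=\{X\in\Real^k\mid S(X,\cdot)\in\cP(\h)\}.$$
Let $\pi$ be the orthogonal projection to $J$. The invariance of $J$ gives $\pr_\h(J\wedge J^\bot)=0$, so $R(X,Y)=S(\pi X,Y)=S(\pi X,\pi Y)$ is skew. Since $R(X,\cdot)\in\cP(\h)$ for all $X$, we have $R\in\R(\h)$. Thus $S(v,\cdot)=R(v,\cdot)$ also takes values in $\cL(\h)$.
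\end{proof}

\section{Reducible case: $\dim L\geq4$}\label{SecMain}

The following is \cite[Theorem 3]{EG} with a weaker hypothesis; see Remark \ref{RemComp}.

\begin{theorem}\label{Main}
Let $\nabla$ be a Lorentzian metric connection with parallel skew-symmetric torsion $T$, and let $\g$, $L$, $E$, $\fb$ be as in Section \ref{SecPrel}. Assume that $\dim L=k+2\geq4$ and $T\notin\wedge^3E$. Then $\g$ annihilates a non-zero isotropic vector $p\in L$, and for each Witt basis $p,e_1,\dots,e_k,q$ the following statements are true.
\begin{itemize}
\item[(a)] There are an orthogonal decomposition $\Real^k=\Real^{k_1}\oplus\Real^{k_2}$, a Riemannian holonomy algebra $\h\subset\so(k_1)$, and a surjective linear map $\psi:\h\oplus\fb\to\Real^{k_2}$ vanishing on $[\h,\h]$ and $[\fb,\fb]$, such that
\begin{equation}\label{hol}
\g=\{p\wedge\psi(A+B)+A+B\mid A\in\h,\ B\in\fb\}\ltimes p\wedge\Real^{k_1}.
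\end{equation}

\item[(b)] The torsion is $T=p\wedge\zeta+\omega_E$ with $\zeta\in\wedge^2(\Real^k\oplus E)$ and $\omega_E\in\wedge^3E$. Exactly one orthogonal decomposition $E=E_1\oplus E_0$ satisfies
\begin{gather}
\fb\subset\so(E_1),\qquad\omega_E=\omega_{E_1}+\varphi,\quad\omega_{E_1}\in\wedge^3E_1,\quad\varphi\in(\wedge^2E_1)\wedge E_0,\label{E1}\\
E_0=\varphi(\wedge^2E_1)\cap\pr_E\zeta(\Real^k),\qquad\omega_{E_1}\big(\pr_{E_1}\zeta(\Real^k)\big)=0.\label{E2}
\end{gather}
There is a Berger algebra $\fb_0\subset\so(E_1)$ with torsion $\omega_{E_1}$ such that $\fb=\fb_0+\varphi(E_0)$, and $\varphi(E_0)$ lies in the center of $\fb$. Moreover,
$$\fb\cdot\omega_{E_1}=0,\quad\fb\cdot\varphi=0,\quad\fb\cdot\zeta=0,\quad\h\cdot\zeta=0,\quad(\pr_{\wedge^2E}\zeta)\cdot\omega_E=0.$$

\item[(c)] Let $V_1,\dots,V_l$ be an orthonormal basis of $E_0$, let $\theta_i=\varphi(V_i)$, and let $\sum X_i\wedge V_i$ be the component of $\zeta$ in $\Real^k\wedge E_0$. Every $R\in\R^T(\g)$ is given by
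\begin{align*}
R(q,X)&=P(X)+p\wedge K(X)+\sum_ig(X,X_i)\theta_i,&&X\in\Real^k,\\
R(X,Y)&=R_0(X,Y)-p\wedge\big(P(X)Y-P(Y)X\big),&&X,Y\in\Real^{k_1},\\
R(Y,Z)&=p\wedge\sum_i\theta_i(Y,Z)X_i+C(Y,Z),&&Y,Z\in E_1,
\end{align*}
its other components being zero. Here $P\in\cP(\h)$, $R_0\in\R(\ker\psi|_\h)$, $K$ is a symmetric endomorphism of $\Real^k$, and
\begin{gather*}
C(Y,Z)=C_0(Y,Z)+\sum_i\theta_i(Y,Z)\theta_i,\qquad C_0\in\R^{\omega_{E_1}}(\fb_0),\\
\pr_{\Real^{k_2}}K(X)=\psi\Big(P(X)+\sum_ig(X,X_i)\theta_i\Big),\qquad
\psi(C(Y,Z))=\sum_i\theta_i(Y,Z)\pr_{\Real^{k_2}}X_i.
\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{PropT}, $T=p\wedge\zeta+\omega_E$ and $\g p=0$. So every $\xi\in\g$ has the form
$$\xi=p\wedge U+A+B,\qquad U=\xi q\in\Real^k,\quad A\in\so(k),\quad B\in\fb.$$
The maps $\xi\mapsto A$ and $\xi\mapsto A+B$ are homomorphisms. Denote their images by $\h$ and $\fk$, and put
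$$\mu=\pr_E\circ\,\zeta:\Real^k\to E.$$
Since $p\wedge U$ annihilates $T$, so does $A+B$. Hence
\begin{equation}\label{inv}
(A+B)\cdot\zeta=0,\qquad B\cdot\omega_E=0,\qquad\mu A=B\mu\qquad\text{for all }A+B\in\fk.
\end{equation}

{\bf The Bianchi identity.} Let $R\in\R^T(\g)$. By \eqref{vanish}, $R(p,\cdot)=0$ and $R(L,E)=0$. For $X,Y\in\Real^n$ we have $T(q,X)=\zeta X$ and $T(X,Y)=\zeta(X,Y)p+\omega_E(X,Y)$. Thus \eqref{Bianchi} and \eqref{pair} give, for $X,Y,Z,W\in\Real^n$,
\begin{align}
\cyc R(X,Y,Z,W)&=\cyc g\big(\omega_E(X,Y),\omega_E(Z,W)\big),\label{B1}\\
\cyc R(q,X,Y,Z)&=\cyc\omega_E(\zeta X,Y,Z).\label{B2}
\end{align}
For $X,Y\in\Real^k$ and $Z,W\in E$, the first identity reads $R(X,Y,Z,W)=0$, and then also $R(Z,W,X,Y)=0$. For $X\in\Real^k$ and $Y,Z\in E$, the second reads $R(q,X,Y,Z)=\omega_E(\mu X,Y,Z)$. So the components $(A,B)$ of $R(X,Y)$, $R(Z,W)$ and $R(q,X)$ are, respectively, of the form
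\begin{equation}\label{gen}
\big(R_0(X,Y),\,0\big),\qquad\big(0,\,C(Z,W)\big),\qquad\big(P(X),\,\omega_E(\mu X)\big),
\end{equation}
where $X,Y\in\Real^k$ and $Z,W\in E$. As $R$ varies, these elements span $\fk$. Taking $X,Y,Z,W\in\Real^k$ in \eqref{B1} and \eqref{B2}, we get $R_0\in\R(\h)$ and $P\in\cP(\h)$. Taking them all in $E$, we get $C\in\R^{\omega_E}(\fb)$ and $(\pr_{\wedge^2E}\zeta)\cdot\omega_E=0$.

\begin{lem}\label{LemKey}
The algebra $\fb$ annihilates $\im\mu$, and $\fk=\h\oplus\fb$.
\end{lem}

\begin{proof}
Applying \eqref{inv} to the third element in \eqref{gen}, we find $\mu P(X)Y=\omega_E(\mu X,\mu Y)$. Therefore
\begin{equation}\label{key}
\sum_{i,j}|\mu P(e_i)e_j|^2=\sum_{i,j,m}\omega_E(\mu e_i,\mu e_j,\mu e_m)\,g(P(e_i)e_j,e_m)=0,
\end{equation}
because the first factor is invariant under cyclic permutations of $i,j,m$ and the cyclic sum of the second is zero. Thus $\mu A=B\mu=0$ for the third element in \eqref{gen}. The same is true for the first two, where $B=0$ or $A=0$. Hence it is true on all of $\fk$.

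So $\fb$ annihilates $\im\mu$, and $\h\Real^k\subset\ker\mu$, which means that $\h$ annihilates $(\ker\mu)^\bot$. By \eqref{weak}, $P(X)=0$ for $X\in(\ker\mu)^\bot$. On the other hand, $\omega_E(\mu X)=0$ for $X\in\ker\mu$. Thus $\fk$ is spanned by elements each of which lies in $\so(k)$ or in $\so(E)$.
\end{proof}

{\bf The holonomy algebra.} Let $\Real^{k_1}=\{U\in\Real^k\mid p\wedge U\in\g\}$, and let $\Real^{k_2}$ be its orthogonal complement in $\Real^k$. Both spaces are $\h$-invariant, since $[\xi,p\wedge U]=p\wedge AU$. By Lemma \ref{LemKey}, $\g$ has the form \eqref{hol} for some linear map $\psi:\h\oplus\fb\to\Real^{k_2}$.

The subspace $\Real p\oplus\Real^{k_2}$ is $\g$-invariant and is annihilated by $p\wedge\Real^{k_1}$. It is therefore a $\fk$-module, on which $A+B$ acts by
\begin{equation}\label{act}
p\mapsto0,\qquad X\mapsto AX-g(\psi(A+B),X)\,p.
\end{equation}
Let $\Delta$ be its Casimir operator, the sum of the squares of the operators \eqref{act} over an orthonormal basis $(A_a+B_a)$ of $\fk\subset\so(n)$. For large $m$ the $\g$-invariant subspace $\im\Delta^m\subset p^\bot$ does not contain $p\in\ker\Delta$. Hence it is Euclidean, and so it is zero by weak irreducibility. Thus
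$$0=\tr\Delta=\sum_a\tr\big(A_a|_{\Real^{k_2}}\big)^2.$$
The $A_a$ are skew, so they vanish on $\Real^{k_2}$, that is, $\h\subset\so(k_1)$. Now the operators \eqref{act} commute, so $\psi$ vanishes on $[\fk,\fk]$. The orthogonal complement of $\im\psi$ in $\Real^{k_2}$ is Euclidean and is annihilated by $\g$, so $\psi$ is surjective.

By \eqref{gen}, $\h$ is spanned by the values of the maps $R_0$ and $P$. By Proposition \ref{PropP} it is a Berger algebra, and by \eqref{vanish} it remains one when regarded as a subalgebra of $\so(k_1)$. In view of (B), this proves (a).

{\bf The torsion.} Put $I=\im\mu=\pr_E\zeta(\Real^k)$. We have $\omega_E(I)\subset\fb$ by \eqref{gen} and $\fb I=0$ by Lemma \ref{LemKey}, so
\begin{equation}\label{II}
\omega_E(I,I)=0.
\end{equation}
Let $I_0=\{w\in I\mid\omega_E(w)=0\}$. Let $E_0$ be the orthogonal complement of $I_0$ in $I$, and let $E_1$ be that of $E_0$ in $E$. Then \eqref{E1} follows from $\fb I=0$ and \eqref{II}, with $\varphi=\sum\theta_i\wedge V_i$. The elements $\theta_i=\omega_E(V_i)\in\fb$ are linearly independent, so $\varphi(\wedge^2E_1)=E_0$. Together with $\pr_{E_1}I=I_0$, this gives \eqref{E2}. The algebra $\fb$ annihilates $\omega_E$ and the $V_i$, hence also the $\theta_i$, $\varphi$ and $\omega_{E_1}$. In particular, $\varphi(E_0)$ is central in $\fb$. The equalities $\h\cdot\zeta=\fb\cdot\zeta=0$ follow from \eqref{inv} and Lemma \ref{LemKey}.

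For uniqueness, take any decomposition satisfying \eqref{E1} and \eqref{E2}. Then $I=E_0\oplus(I\cap E_1)$, and $w\mapsto\omega_E(w)$ is injective on $E_0$ because $E_0\subset\varphi(\wedge^2E_1)$. For $w\in I\cap E_1$, the form $\omega_E(w)=\varphi(w)$ lies in $E_1\wedge E_0$, and it vanishes by \eqref{II}. Hence $I\cap E_1=I_0$, which determines $E_0$.

{\bf The curvature.} By \eqref{vanish}, $R(E_0,\cdot)=0$ and $R(\Real^{k_2},\Real^k)=0$, so only the components listed in (c) remain. Their projections to $\fk$ are given by \eqref{gen}, where
$$\omega_E(\mu X)=\sum_ig(\mu X,V_i)\theta_i=\sum_ig(X,X_i)\theta_i.$$
Their projections to $p\wedge\Real^k$ are found by applying them to $q$ and using \eqref{pair}. Namely, $K(X)=R(q,X)q$ is symmetric, and for $W\in\Real^k$ we have
\begin{align*}
g(R(X,Y)q,W)&=g(P(W)X,Y)=-g\big(P(X)Y-P(Y)X,W\big),&&X,Y\in\Real^{k_1},\\
g(R(Y,Z)q,W)&=\omega_E(\mu W,Y,Z)=\sum_i\theta_i(Y,Z)g(X_i,W),&&Y,Z\in E_1.
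\end{align*}
This proves the three formulas for $R$. The conditions involving $\psi$ say that the values of $R$ belong to \eqref{hol}. In particular, $\psi\circ R_0=0$ because $P(X)Y-P(Y)X\in\Real^{k_1}$.

Finally, $\omega_E(Y,Z)=\omega_{E_1}(Y,Z)+\sum\theta_i(Y,Z)V_i$ for $Y,Z\in E_1$. So \eqref{B1} on $E_1$ says that $C_0=C-\sum\theta_i\otimes\theta_i$ belongs to $\R^{\omega_{E_1}}(\fb)$. Put $\fb_0=\cL^{\omega_{E_1}}(\fb)$. By Section \ref{SecPrel} this is a Berger algebra with torsion $\omega_{E_1}$, and $C_0\in\R^{\omega_{E_1}}(\fb_0)$. Now \eqref{gen} gives $\fb=\fb_0+\varphi(E_0)$. This completes the proof of (b) and (c).
\end{proof}

\begin{rem}\label{RemComp}
In \cite{EG} it is assumed that $E\neq0$ and $T\notin\wedge^3L\oplus\wedge^3E$, which implies our hypothesis. We have made two points of that statement precise. First, the second equality in \eqref{E2} is listed there after the uniqueness assertion. It has to be counted among the conditions that determine the decomposition, since $E_0=0$ always satisfies the others. Second, we normalize $V_i$ and $X_i$ as in \cite[Remark 1]{EG}. With contraction in the first argument, this means $X_i=-\pr_{\Real^k}\zeta(V_i)$.
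\end{rem}

\begin{rem}
The two cases that are treated beforehand in \cite{EG} are consequences of Theorem \ref{Main}. Weakly irreducible holonomy is the case $E=0$. In the vertical case $\g\cap\so(L)=0$ of \cite[Theorem 2]{EG}, we have $k_1=0$ and $\h=0$. If $X\in\Real^k$ is orthogonal to all the $X_i$, then $R(q,X)\in\g\cap\so(L)=0$ for every $R$, so $X$ is orthogonal to $\g q=\Real^k$ by \eqref{pair}. Thus the $X_i$ span $\Real^k$. As $l\leq\dim I\leq k$, they form a basis and $E_0=I$.
\end{rem}

\section{Reducible case: $\dim L\leq3$}\label{SecLow}

Let first $L=\Real e_-$ with $g(e_-,e_-)=-1$, and put $E_1=E$. Then $\g=\fb$ and $T=e_-\wedge\theta+\omega_{E_1}$, where $\theta\in\wedge^2E_1$ and $\omega_{E_1}\in\wedge^3E_1$ are $\fb$-invariant. For $X,Y,Z\in E$, the identity \eqref{Bianchi} with $W=e_-$ and with $W\in E$ gives
\begin{equation}\label{L1}
\theta\cdot\omega_{E_1}=0,\qquad R=C_0-\theta\otimes\theta,\quad C_0\in\R^{\omega_{E_1}}(\fb+\Real\theta).
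\end{equation}
The other two dimensions, considered in \cite[Theorems 4 and 5]{EG}, can be treated together.

\begin{theorem}\label{Low}
Let $\dim L\in\{2,3\}$ and $T\notin\wedge^3L\oplus\wedge^3E$. Then $\pr_{\so(L)}\g$ is a line $\Real\epsilon$, and the following statements are true for a suitable Witt basis.
\begin{itemize}
\item There are $\alpha\in\Real$ and $\fb$-invariant elements $v\in E$, $\lambda\in\wedge^2E$, $\omega_E\in\wedge^3E$ with $\lambda\cdot\omega_E=0$ such that
\begin{align*}
\epsilon&=p\wedge q,&T&=p\wedge q\wedge v+\omega_E,\quad\lambda=0&&(\dim L=2),\\
\epsilon&=p\wedge e_1,&T&=p\wedge(\alpha e_1\wedge q+e_1\wedge v+\lambda)+\omega_E&&(\dim L=3).
\end{align*}
\item Either $\g=\Real\epsilon\oplus\fb$, or $\g=\{\psi(B)\epsilon+B\mid B\in\fb\}$ for a non-zero linear form $\psi$ vanishing on $[\fb,\fb]$.
\item Put $E_1=E\cap v^\bot$ and $\chi=\omega_E(v)+\alpha\lambda$. Write $\omega_E=\omega_{E_1}+\theta\wedge v$ with forms $\omega_{E_1},\theta$ on $E_1$, taking $\theta=0$ if $v=0$. Then $\theta\cdot\omega_{E_1}=0$, and every $R\in\R^T(\g)$ has the form
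$$R=\beta\,\epsilon\otimes\epsilon+\epsilon\otimes\chi+\chi\otimes\epsilon+g(v,v)\,\theta\otimes\theta+C_0$$
with $\beta\in\Real$ and $C_0\in\R^{\omega_{E_1}}(\fb+\Real\theta)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\dim L=2$, then $\g$ contains an element $p\wedge q+B$. Its eigenvalues on $L\otimes\wedge^2E$ have real part $\pm1$, so $T$ has no component in this space. If $\dim L=3$, then Proposition \ref{PropT} gives the form of $T$ and the equality $\g p=0$. In both cases $\pr_{\so(L)}\g=\Real\epsilon$ and $\epsilon\cdot T=0$, so $\fb\cdot T=0$. The two forms of $\g$ correspond to $\epsilon\in\g$ and $\epsilon\notin\g$.

By \eqref{pair}, $R=\beta\,\epsilon\otimes\epsilon+\epsilon\otimes\chi'+\chi'\otimes\epsilon+C$ with $\chi'\in\fb$ and a symmetric $C\in\fb\otimes\fb$. Take $(X,Y)=(p,q)$ or $(q,e_1)$, respectively, so that $T(X,Y)=-v$ or $\alpha q+v$. For $Z,W\in E$, the identity \eqref{Bianchi} reduces to $R(X,Y,Z,W)=g(T(X,Y),T(Z,W))$, which gives $\chi'=\chi$. For $X,Y,Z\in E$, the same identity with $W=q$, $W=v$ and $W\in E_1$ gives $\lambda\cdot\omega_E=0$, $\theta\cdot\omega_{E_1}=0$ and $C-g(v,v)\,\theta\otimes\theta\in\R^{\omega_{E_1}}(\fb+\Real\theta)$, respectively.
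\end{proof}

\section{Naturally reductive homogeneous spaces}\label{SecHom}

A simply connected naturally reductive space is determined by its \emph{infinitesimal model} $(F,R,T)$, which consists of a tangent space with the curvature and torsion of the canonical connection. Such models are the triples that satisfy \eqref{Bianchi} and in which the values of $R$ annihilate $R$ and $T$. The second Bianchi identity $\mathfrak S\,R(T(X,Y),Z)=0$ follows from these conditions and \eqref{pair}, see \cite[Theorem A.2]{AFF}. The holonomy algebra is $\g=\im R$. The space is \emph{indecomposable} if no non-trivial $\g$-invariant orthogonal decomposition $F=F_1\oplus F_2$ has $T\in\wedge^3F_1\oplus\wedge^3F_2$.

\begin{cor}
The infinitesimal model of a non-symmetric, indecomposable, simply connected naturally reductive Lorentzian space of dimension at least $4$ is given by the formulas of Theorem \ref{Main} with $P=0$ and $R_0=0$, by those of Theorem \ref{Low}, or by \eqref{L1}. In each case $(E_1,C_0,\omega_{E_1})$ is a Riemannian infinitesimal model, annihilated by the $\theta_i$ or by $\theta$, respectively.
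\end{cor}

\begin{proof}
Let $L$ be a minimal non-degenerate invariant subspace containing a time-like vector. It is weakly irreducible. Since $T\neq0$ and the space is indecomposable, one of the three descriptions applies.

In the case of Theorem \ref{Main}, let $U\in\Real^{k_1}$ and $X,Y,Z\in\Real^k$. Evaluating $(p\wedge U)\cdot R=0$ on $(q,X,Y,Z)$ and on $(q,X,q,Y)$, we get $R_0(U,X)=0$ and $g(P(X)Y+P(Y)X,U)=0$. So $R_0=0$, and $g(P(X)Y,Z)$ is totally skew, hence zero by \eqref{weak}.

In all cases $\fb$ annihilates $C_0$ and $\omega_{E_1}$, because $\g\cdot R=0$ and $\g\cdot T=0$. For $\dim L\geq4$ this finishes the proof, as $\fb$ contains the $\theta_i$ and the values of $C_0$. For $\dim L\leq3$, the tensor $C_0$ lies in the symmetric square of $\fb+\Real\theta$. The element $\theta$ is central in this algebra, so it annihilates $C_0$ as well as $\omega_{E_1}$.
\end{proof}

This is the algebraic part of \cite[Theorem 6]{EG}. For the identification of the models with $E=0$ as homogeneous plane waves, and for the lists of spaces in low dimensions, we refer to \cite{EG}.

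\begin{thebibliography}{99}

\bibitem{AFF} I. Agricola, A.\,C. Ferreira, Th. Friedrich, The classification of naturally reductive homogeneous spaces in dimensions $n\leq6$. Diff. Geom. Appl. 39 (2015), 59--92.

\bibitem{Al} D.\,V. Alekseevsky, Riemannian spaces with exceptional holonomy groups. Funct. Anal. Appl. 2 (1968), 97--105.

\bibitem{BBI} L. B\'erard-Bergery, A. Ikemakhen, On the holonomy of Lorentzian manifolds. Proc. Sympos. Pure Math. 54, Amer. Math. Soc., 1993, 27--40.

\bibitem{Berger} M. Berger, Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes. Bull. Soc. Math. France 83 (1955), 279--330.

\bibitem{BS} G. Bergqvist, J.\,M.\,M. Senovilla, Null cone preserving maps, causal tensors and algebraic Rainich theory. Class. Quantum Grav. 18 (2001); arXiv:gr-qc/0104090.

\bibitem{Besse} A. Besse, Einstein manifolds. Springer, 1987, Chapter 10.

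\bibitem{Bryant} R. Bryant, Metrics with exceptional holonomy. Ann. of Math. 126 (1987), 525--576.

\bibitem{CMS21} R. Cleyton, A. Moroianu, U. Semmelmann, Metric connections with parallel skew-symmetric torsion. Adv. Math. 378 (2021), 107519.

\bibitem{CS04} R. Cleyton, A. Swann, Einstein metrics via intrinsic or parallel torsion. Math. Z. 247 (2004), 513--528.

\bibitem{EG} I. Ernst, A.\,S. Galaev, On Lorentzian connections with parallel skew torsion. Doc. Math. 27 (2022), 2333--2383. Statements are numbered as in arXiv:2202.05616.

\bibitem{EG2} I. Ernst, A.\,S. Galaev, Lorentzian connections with parallel twistor-free torsion. arXiv:2303.13288.

\bibitem{FI02} Th. Friedrich, S. Ivanov, Parallel spinors and connections with skew-symmetric torsion in string theory. Asian J. Math. 6 (2002), 303--335.

\bibitem{G05} A.\,S. Galaev, The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds. Diff. Geom. Appl. 22 (2005), 1--18.

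\bibitem{G10} A.\,S. Galaev, One component of the curvature tensor of a Lorentzian manifold. J. Geom. Phys. 60 (2010); arXiv:1001.4441.

\bibitem{G13} A.\,S. Galaev, About the classification of the holonomy algebras of Lorentzian manifolds. arXiv:1211.5965.

\bibitem{GL} S. Greenwood, Th. Leistner, Lorentzian homogeneous structures with indecomposable holonomy. arXiv:2404.17470.

\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of differential geometry, Vol. I. Interscience, 1963.

\bibitem{L03} Th. Leistner, Towards a classification of Lorentzian holonomy groups. arXiv:math/0305139.

\bibitem{L07} Th. Leistner, On the classification of Lorentzian holonomy groups. J. Diff. Geom. 76 (2007), 423--484.

\bibitem{MS} A. Moroianu, P. Schwahn, Submersion constructions for geometries with parallel skew torsion. arXiv:2409.14421.

\end{thebibliography}
\end{document}
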